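\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mni}{\medskip\noindent}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Nrd}{Nrd}

\title[Conjecture II over arbitrary PAC fields]{Serre's Conjecture II for function fields over arbitrary pseudo algebraically closed fields}
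\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A field is pseudo algebraically closed (PAC) if every geometrically integral variety over it has a rational point. Starr proved Serre's Conjecture II for function fields of curves over a perfect PAC field that has characteristic $0$ or contains all roots of unity. We remove the hypotheses on roots of unity and on perfectness: the conjecture, in its strongest form, holds for function fields of curves over every PAC field. This follows from a local-global theorem that needs no bound on the dimension of the field. For every semisimple, simply connected group over such a function field, the torsors correspond bijectively to the finitely supported families of torsors over the completions. The global argument is the same for all types of groups.
\end{abstract}

\maketitle

\section{Statement of Results}

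\mni
Serre's Conjecture II asserts that $H^1(F,G)$ is trivial for every semisimple, simply connected group $G$ over a perfect field $F$ of cohomological dimension $\leq 2$. For an imperfect field of characteristic $p$, Serre also requires that $[F:F^p]\leq p^2$ and that $H^3_p(F')=0$ for all finite separable $F'/F$, \cite[Section 5.5]{Serre}. The strongest form of the conjecture, treated in \cite{GilleLNM}, drops the bound on $[F:F^p]$. It also imposes the vanishing conditions only at the primes in a finite set $S(G)$. This set is the union, over the geometric simple factors of $G$, of the following sets.
\[
\begin{array}{c|c|c|c}
A_n & B_n,\ C_n,\ D_n\ (n\geq 5),\ G_2 & D_4,\ F_4,\ E_6,\ E_7 & E_8\\ \hline
\text{primes dividing } 2(n+1) & 2 & 2,3 & 2,3,5
\end{array}
\]

\mni
A field $L$ is \emph{pseudo algebraically closed} (PAC) if every geometrically integral $L$-variety has an $L$-point. We do not assume that $L$ is perfect. Let $K/L$ be a function field in one variable. Jarden and Pop treated the case that $L$ has characteristic $0$ and contains all roots of unity, \cite{JP}. Starr proved Conjecture II for $K$ when $L$ is perfect and either has characteristic $0$ or contains the roots of unity of every order prime to the characteristic, \cite[Theorem 1.1]{Starr}. His proof uses rational simple connectedness and the case of surfaces, \cite{dJHS}. Our main theorem has neither restriction.

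\begin{thm}\label{thm-main}
Let $L$ be a PAC field, let $K/L$ be an extension of transcendence degree $1$, and let $G$ be a semisimple, simply connected group over $K$. Every $G$-torsor over $K$ is trivial in each of the following cases.
\begin{enumerate}
\item[(i)] The characteristic is $0$, or it is $p>0$ and $[L:L^p]\leq p$.
\item[(ii)] The characteristic is a prime $p\notin S(G)$.
\end{enumerate}
\end{thm}

\mni
The bound in (i) is optimal.

\begin{prop}\label{prop-sharp}
Let $L$ be a field of characteristic $p$ with $[L:L^p]>p$, and let $K/L$ be a function field in one variable. There is a central division $K$-algebra $D$ of degree $p$ such that $H^1(K,\mathbf{SL}_1(D))$ is nontrivial.
\end{prop}

\mni
By \cite[Th\'eor\`eme 7]{GilleRost}, the fields in this proposition fail the vanishing condition at $p$. Thus Theorem \ref{thm-main} covers every pair $(K,G)$, with $K$ a function field in one variable over a PAC field, to which any of the above forms of the conjecture applies.

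\mni
Beyond the range of the conjecture, the torsors still have a complete local description. For a place $v$ of $K/L$, denote the completion by $K_v$. Write $\bigoplus_v H^1(K_v,G)$ for the set of families of classes that are trivial at all but finitely many places.

\begin{thm}\label{thm-LG}
For every PAC field $L$, every function field in one variable $K/L$, and every semisimple, simply connected group $G$ over $K$, restriction is a bijection
\[
H^1(K,G)\longrightarrow \bigoplus_v H^1(K_v,G).
\]
\end{thm}

\mni
The geometric core of the proof is the following statement. Call a group scheme over an integral curve \emph{admissible} if it is smooth and affine, its fibers are connected, and its generic fiber is semisimple and simply connected.

\begin{thm}\label{thm-Zar}
Let $C$ be an integral, geometrically irreducible, projective curve over a PAC field, and let $\cG$ be an admissible group scheme over $C$. Every $\cG$-torsor is trivial on a Zariski neighborhood of every finite set of closed points.
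\end{thm}

\mni
We do not prove Conjecture II for function fields over an arbitrary field of cohomological dimension $1$. For a general perfect field of constants we obtain only the following.

\begin{cor}\label{cor-regular}
Let $C$ be a geometrically integral curve over a perfect field $k$. For every torsor over $k(C)$ under a semisimple, simply connected group, there is a smooth, geometrically connected $k$-variety $Y$ such that the torsor is trivial over $k(C\times Y)$.
\end{cor}

\mni
\textbf{Method and earlier work.}
A torsor on $C$ has a rational section after a Galois extension of the constants. We join the conjugates of this section by affine lines of rational sections. We then lift the resulting connected configuration to a smooth parameter space of sections. One component of that space is geometrically integral, so it has a rational point.

Smoothing a connected, Galois invariant configuration of curves is an idea from the arithmetic of rationally connected varieties, \cite{KS}, \cite{Kollar}. Our parameter spaces come from the modifications used to uniformize moduli of bundles, \cite{BL}, \cite{DS}, \cite{Heinloth}. The local input for Theorem \ref{thm-main} is due to Bruhat--Tits, \cite{BT}, and to Gille--Izquierdo--Lucchini Arteche, \cite{GILA}.

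Over finite fields of constants the conjecture is a theorem of Harder, \cite{Harder}. Over perfect PAC fields, Efrat proved the Hasse principle for the Brauer group, \cite{Efrat}. For perfect $L$, it is likely that Theorem \ref{thm-main} can also be derived, type by type, from Efrat's theorem and \cite{GilleLNM}. We do not use that route.

\section{PAC Fields and Quasi-Split Groups}

\mni
PAC fields are infinite, and their algebraic extensions are PAC, \cite[Corollary 11.2.5]{FJ}. Over a PAC field, every torsor under a smooth connected group is trivial, every semisimple group has a Borel subgroup, and the Brauer group vanishes. We mostly use the PAC property in the following form.

\begin{lem}\label{lem-PAC}
Let $Y$ be a smooth scheme over a PAC field $L$. If there is an $L$-morphism to $Y$ from a nonempty, geometrically connected $L$-scheme, then $Y$ has an $L$-point.
\end{lem}

\begin{proof}
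The connected component of $Y$ containing the image is geometrically connected, \cite[4.5.13]{EGA}. Being smooth, it is geometrically integral.
\end{proof}

\mni
We quote two vanishing theorems.

\begin{thm}[{\cite[Theorem 1.9]{Steinberg}, \cite[8.6]{BS}}]\label{thm-St}
Over the function field of a curve over an algebraically closed field, every semisimple group is quasi-split and all of its torsors are trivial.
\end{thm}

\begin{thm}[{\cite[Th\'eor\`eme 4.7]{BT} for perfect $\kappa$; \cite{GILA} in general}]\label{thm-local}
Let $F$ be a complete discretely valued field with residue field $\kappa$. Assume that every finite extension of $\kappa$ has trivial Brauer group, and that $[\kappa:\kappa^p]\leq p$ if $\kappa$ has characteristic $p>0$. Then $H^1(F,G)$ is trivial for every semisimple, simply connected $F$-group $G$.
\end{thm}

\mni
The next lemma is a standard consequence of the Kneser--Tits property of quasi-split groups, cf. \cite{GilleKT}.

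\begin{lem}\label{lem-word}
Let $G$ be a quasi-split, semisimple, simply connected group over an infinite field $F$. There exist a morphism $\pi:\AAA^m_F\to G$, an open neighborhood $\Omega\subset G$ of $1$, and a morphism $s:\Omega\to\AAA^m_F$ such that
\[
\pi(0)=1,\qquad s(1)=0,\qquad \pi\circ s=\mathrm{Id}_\Omega.
\]
In particular, $d\pi_0$ is surjective. Moreover, the morphism
\[
\mu:\AAA^{2m}_F\to G,\qquad \mu(a,b)=\pi(a)\pi(b),
\]
is surjective on $A$-points for every local $F$-algebra $A$.
\end{lem}

\begin{proof}
Let $U^+$ and $U^-$ be the unipotent radicals of opposite Borel subgroups. As varieties they are affine spaces. For every extension $F'/F$, the group $G(F')$ is generated by $U^+(F')$ and $U^-(F')$, cf. \cite{GilleKT}. Apply this to the generic point of $G$. We obtain a product map $\pi_1:\AAA^m_F\to G$ with a rational section $s_1$. In particular, $G(F)$ is Zariski dense. Choose $g_0\in G(F)$ in the domain of $s_1$, and set
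\[
\pi(a)=g_0^{-1}\pi_1(a+s_1(g_0)),\qquad s(c)=s_1(g_0c)-s_1(g_0).
\]
Now let $c\in G(A)$. By density, there is $g_1\in\Omega(F)$ such that $g_1^{-1}c$ maps the closed point of $\Spec A$ into $\Omega$. Then $g_1^{-1}c\in\Omega(A)$, and $c=\mu(s(g_1),s(g_1^{-1}c))$.
\end{proof}

\begin{lem}\label{lem-model}
Every semisimple, simply connected group scheme over a dense open subset of a regular integral curve extends to an admissible group scheme over the curve.
\end{lem}

\begin{proof}
It suffices to extend the generic fiber over the local ring of each missing point. Take its closure in some $\mathbf{GL}_n$, and apply group smoothening, \cite[7.1, Theorem 5]{BLR}. This is a composition of dilatations, so the result is smooth and affine. One more dilatation, at the identity of the closed fiber, makes that fiber a vector group, \cite[3.2]{BLR}.
\end{proof}

\section{Modifications of Torsors and a Smoothing Theorem}\label{sec-smooth}

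\mni
In this section and the next, $L$ is a PAC field and $C$ is an integral projective curve over $L$ with function field $K$. The curve may be singular, and it need not be geometrically reduced. Let $\cG$ be an admissible group scheme with generic fiber $G$, and let $\cE$ be a right $\cG$-torsor with generic fiber $E$.

\mni
The residue field of each closed point $v$ is PAC. So, by Hensel's lemma, $\cE$ has a section $e_v$ over the complete local ring $\wh{\OO}_v$. Fix these sections. Call $v$ \emph{good} if $C$ is regular at $v$ and $\cG$ is semisimple near $v$. All but finitely many closed points are good. At a good point, the scheme of Borel subgroups also has an $\wh{\OO}_v$-point, so $G$ is quasi-split over $K_v$.

\begin{defn}
Let $\Sigma$ be a finite set of good points, and let $V$ be an $L$-scheme. A \emph{modification of $\cE$ along $\Sigma$} over $V$ is a $\cG$-torsor $\cF$ on $C\times V$ together with an isomorphism to $\cE$ over $(C\setminus\Sigma)\times V$. Denote by $\Gr_\Sigma$ the functor of isomorphism classes of modifications.
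\end{defn}

\mni
There are two sources of modifications. First, a section $g$ of $\cE$ over $(C\setminus\Sigma)\times V$ identifies $\cE$ there with the trivial torsor. This defines $[g]\in\Gr_\Sigma(V)$.

Second, for an $L$-algebra $R$ and a uniformizer $t$ at $v$, set
\[
\OO_v(R)=\varprojlim\,(\wh{\OO}_v/t^n)\otimes_L R,\qquad K_v(R)=\OO_v(R)[1/t].
\]
By Beauville--Laszlo gluing, \cite{BL}, \cite{Heinloth}, every $c=(c_v)\in\prod_{v\in\Sigma}G(K_v(R))$ defines a modification $\cE_c$ over $\Spec R$. A section $g$ of $\cE$ over $(C\setminus\Sigma)_R$ extends to a section of $\cE_c$ if and only if
\[
g\in e_vc_v\,\cG(\OO_v(R))\quad\text{for all } v\in\Sigma.
\]

\mni
For a modification $\cF$ over a finite type $L$-scheme $V$, let $\Sec(\cF)\to V$ be the scheme of sections of $\cF$ over the fibers of $C\times V\to V$. It is open in a relative Hilbert scheme, hence locally of finite type. Its $T$-points are the pairs $(q,g)$ such that $q\in V(T)$, $g$ is a section of $\cE$ over $(C\setminus\Sigma)\times T$, and $[g]=q^*\cF$.

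\begin{thm}\label{thm-smooth}
Let $\cF$ be a modification of $\cE$ along $\Sigma$ over a smooth, finite type $L$-scheme $V$. Assume that there is an $L$-morphism to $\Sec(\cF)$ from a nonempty, geometrically connected $L$-scheme. Then, for every good point $x\notin\Sigma$, the torsor $\cE$ has a section over $C\setminus(\Sigma\cup\{x\})$.
\end{thm}

\begin{proof}
\textbf{An Auxiliary Modification.}
Let $\fg$ be the Lie algebra of $\cG$, a vector bundle on $C$. Write $\fg_x$ for its module of sections over $\wh{\OO}_x$, and let $t$ be a uniformizer at $x$. The divisor $x$ is ample, so $H^1(C,\fg(nx))=0$ for some $n\geq 0$. Thus the coboundary
\[
\partial:\fg_x[1/t]/\fg_x\to H^1(C,\fg)
\]
is already surjective on $t^{-n}\fg_x/\fg_x$.

Let $\pi:\AAA^m_{K_x}\to G_{K_x}$ be as in Lemma \ref{lem-word}. The $L$-vector space $t^{-n}\fg_x/\fg_x$ has finite dimension, and $d\pi_0$ is surjective. So there is a finite dimensional $L$-subspace $W\subset K_x^m$ with
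\begin{equation}\label{eq-W}
t^{-n}\fg_x\subset d\pi_0(W)+\fg_x.
\end{equation}
Regard $W$ as an affine space over $L$. Near $x$ the torsor $\cF$ is identified with $\cE$. Hence we can modify $\cF$ at $x$ by $\pi(w)$, for $w\in W$. The result is a modification $\cF'$ of $\cE$ along $\Sigma\cup\{x\}$ over $V\times W$, and it restricts to $\cF$ on $V\times\{0\}$. So $\Sec(\cF)$ is a closed subscheme of $\Sec(\cF')$.

\mni
\textbf{Smoothness.}
We claim that $\Sec(\cF')$ is smooth over $L$ at every point of $\Sec(\cF)$. It suffices to check the infinitesimal criterion at each $\ol{L}$-point $(q,0,g)$ of $\Sec(\cF)$. Let $A'$ be a local Artin $\ol{L}$-algebra with residue field $\ol{L}$, let $J$ be an ideal killed by the maximal ideal, and set $A=A'/J$. Let $(q_A,w_A,g_A)$ be an $A$-point of $\Sec(\cF')$ that reduces to $(q,0,g)$.

Since $V\times W$ is smooth, we can lift $(q_A,w_A)$ to an $A'$-point $(q',w')$. The local lifts of $g_A$ to sections of $\cF'_{(q',w')}$ form a torsor under $\fg\otimes_L J$. Denote its class by
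\[
o(q',w')\in H^1(C,\fg)\otimes_L J.
\]
We must choose $w'$ so that this class vanishes.

Replace $w'$ by $w'+\delta$, with $\delta\in W\otimes_L J$. This does not change the torsor of lifts away from $x$. On the formal disk at $x$, write $g_A=e_x\pi(w_A)h_A$ with $h_A\in\cG(\OO_x(A))$. Let $h'$ be a lift of $h_A$ to $\cG(\OO_x(A'))$, and let $h_0\in\cG(\OO_x(\ol{L}))$ be its reduction. Since $w'$ reduces to $0$, the local lifts before and after the change are related by
\[
e_x\pi(w'+\delta)h'=e_x\pi(w')h'\cdot\bigl(1+\Ad(h_0^{-1})\,d\pi_0(\delta)\bigr).
\]
Therefore, with a suitable sign convention,
\[
o(q',w'+\delta)=o(q',w')+\partial\bigl(\Ad(h_0^{-1})\,d\pi_0(\delta)\bigr).
\]
The automorphism $\Ad(h_0^{-1})$ preserves the base changes of both lattices $\fg_x$ and $t^{-n}\fg_x$. By \eqref{eq-W}, the last term takes every value in $H^1(C,\fg)\otimes_L J$ as $\delta$ varies. This proves the claim.

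\mni
\textbf{Conclusion.}
Apply Lemma \ref{lem-PAC} to the smooth locus of $\Sec(\cF')$. The resulting $L$-point is a section of $\cE$ over $C\setminus(\Sigma\cup\{x\})$.
\end{proof}

\section{Smooth Families with Connected Fibers}

\mni
To apply Theorem \ref{thm-smooth}, we must lift a connected family of modifications to a smooth parameter space without losing connectedness. Bott--Samelson varieties do this. Connectedness of their fibers is known, cf. \cite{dCHL}, and we include the short proof. For the basic facts about affine flag varieties, see \cite{PR}.

\begin{prop}\label{prop-BS}
Assume that $L$ is perfect. Every morphism to $\Gr_\Sigma$ from a reduced, finite type $L$-scheme factors through a projective closed subscheme $X\subset\Gr_\Sigma$ with the following property. There are a smooth, projective $L$-scheme $V$ and a surjective morphism $V\to X$ with connected geometric fibers.
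\end{prop}

\begin{proof}
Let $v\in\Sigma$ have residue field $\kappa$. Since $L$ is perfect, $\wh{\OO}_v\cong\kappa[[t]]$ as $L$-algebras. Over this ring, $\cG$ is the base change of its closed fiber $H$, a quasi-split, simply connected $\kappa$-group. Let $\cL H$ and $\cL^+H$ be its loop group and positive loop group. The sections $e_v$ identify $\Gr_\Sigma$ with the product over $v\in\Sigma$ of the Weil restrictions from $\kappa$ to $L$ of $\cL H/\cL^+H$. So it suffices to treat $\cL H/\cL^+H$ over $\kappa$.

\mni
\textbf{Construction.}
A Borel subgroup of $H$ defines an Iwahori subgroup $I$. Set $\Fl=\cL H/I$ and $P_0=\cL^+H$. Let $P_1\supset I$ be the parahoric subgroup corresponding to the affine nodes, one in each geometric component of the affine Dynkin diagram. This set of nodes is Galois invariant, so $P_1$ is defined over $\kappa$.

Let $Q_1,Q_2,\dots$ be the alternating sequence $P_0,P_1,P_0,\dots$. Let $V_0$ be the base point of $\Fl$, and define
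\[
V_n=V_{n-1}\times_{\cL H/Q_n}\Fl,
\]
mapping to $\Fl$ by the second projection. The morphism $\Fl\to\cL H/Q_n$ is smooth and projective, with fibers forms of the flag variety $Q_n/I$. So $V_n$ is smooth and projective.

The images $X_n\subset\Fl$ of the $V_n$ form an increasing sequence of $I$-invariant closed subsets. Because $H$ is simply connected, its Iwahori--Weyl group is generated by the simple reflections. Hence every $I$-orbit lies in some $X_n$. A finite type closed subscheme of $\cL H/\cL^+H$ meets only finitely many $I$-orbits, so it lies set-theoretically in the image of some $X_n$.

\mni
\textbf{Connectedness.}
Work over an algebraically closed field. Let $Q$ be $P_0$ or $P_1$, and let $\Phi$ be a fiber of $\Fl\to\cL H/Q$. We claim that $X_n\cap\Phi$ is empty or connected.

After translating by $I$, we have $\Phi=wQ/I$, where $w$ has minimal length in its coset of the Weyl group of $Q$. Then $w^{-1}Iw$ contains a Borel subgroup of the Levi subgroup of $Q$. So $w^{-1}(X_n\cap\Phi)$ is a closed, Borel invariant subset of the flag variety $Q/I$. Each of its connected components contains a fixed point, and $Q/I$ has only one fixed point. This proves the claim.

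Suppose that the nonempty fibers of $V_n\to\Fl$ are connected, as holds for $n=0$. By the claim and properness, the nonempty fibers of $V_n\to\cL H/Q$ are connected. For $Q=Q_{n+1}$, these are the fibers of $V_{n+1}\to\Fl$. So the assumption holds for all $n$, by induction. Taking $Q=P_0$, the morphism from $V_n$ onto its reduced image in $\cL H/\cL^+H$ has the required property.
\end{proof}

\section{Proof of Theorem \ref{thm-Zar}}

\mni
Keep the notation of Section \ref{sec-smooth}, with $C$ geometrically irreducible. Let $B$ be a finite set of closed points. Enlarging $B$, assume that it is nonempty and contains every point that is not good. In the first three steps, assume that $L$ is perfect.

Let $\OO$ be the semilocal ring of $C$ at $B$, let $\wh{\OO}$ be its completion, and set $K_B=K\otimes_{\OO}\wh{\OO}$. Then $K_B$ is the product of the completions of $K$ at the places over $B$. The subring $\wh{\OO}$ is open, and $K\cap\wh{\OO}=\OO$. The sections $e_v$ give a point $e\in\cE(\wh{\OO})$.

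By Theorem \ref{thm-St}, there is a finite Galois extension $L'/L$ such that, over the field $K'=K\otimes_L L'$, the group $G$ is quasi-split and $E$ is trivial. Let $\Gamma$ be its Galois group. Denote by $\OO'$, $\wh{\OO}'$ and $K'_B$ the base changes to $L'$ of the rings above. Let $\pi$, $\Omega$, $s$ and $\mu$ be as in Lemma \ref{lem-word}, for $G_{K'}$.

\mni
\textbf{Step 1. Paths near the Identity.}
There is a neighborhood $\mathcal{N}$ of $1$ in $G(K'_B)$ such that every $c\in G(K')\cap\mathcal{N}$ lies in $\Omega(K')$ and
\[
p_c(u)=\pi(u\cdot s(c))\in\cG(\OO'[u]).
\]
Indeed, the coordinate ring of $\cG_{\OO'}$ is generated by finitely many functions $f_j$ that vanish on the identity section. The polynomials $f_j\circ\pi$ have no constant term. If $c$ is close to $1$, then $s(c)$ is close to $0$. So the coefficients of every $f_j(p_c(u))\in K'[u]$ lie in $K'\cap\wh{\OO}'=\OO'$. Note that $p_c(0)=1$ and $p_c(1)=c$.

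\mni
\textbf{Step 2. Joining Conjugate Sections.}
The map $\mu$ is continuous and surjective on $K'_B$-points, and $K'$ is dense in $K'_B$. Since $E_{K'}\cong G_{K'}$, it follows that $E(K')$ is dense in $E(K'_B)$. Choose $g\in E(K')$ close to $e$. For $\sigma\in\Gamma$, write $\sigma(g)=gc_\sigma$.

The point $e$ is fixed by $\Gamma$, and $\cE(\wh{\OO}')$ is open. So, for $g$ sufficiently close to $e$, we have $g\in\cE(\OO')$ and $c_\sigma\in\mathcal{N}$ for all $\sigma$. Define
\[
h_\sigma=g\cdot p_{c_\sigma}\in\cE(\OO'[u]),\qquad\text{so that}\quad h_\sigma(0)=g,\quad h_\sigma(1)=\sigma(g).
\]
There is a finite set $\Sigma$ of closed points of $C$, disjoint from $B$, such that every $h_\sigma$ is a section of $\cE$ over $(C\setminus\Sigma)\times\AAA^1_{L'}$. All points of $\Sigma$ are good.

\mni
\textbf{Step 3. Smoothing.}
Apply Proposition \ref{prop-BS} to the disjoint union of the morphisms $[h_\sigma]:\AAA^1_{L'}\to\Gr_\Sigma$. This gives $V\to X\subset\Gr_\Sigma$. Let $\cF_X$ and $\cF_V$ be the tautological modifications over $X$ and $V$. Each $h_\sigma$ defines an $L$-morphism $\AAA^1_{L'}\to\Sec(\cF_X)$. Let $Z$ be the closure of the union of their images.

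Over $\ol{L}$, these images are images of affine lines that join $\tau(g)$ to $\tau\sigma(g)$, for all $\tau,\sigma\in\Gamma$. Hence $Z$ is geometrically connected. The morphism
\[
\Sec(\cF_V)=V\times_X\Sec(\cF_X)\to\Sec(\cF_X)
\]
is proper and surjective, with connected geometric fibers. So the inverse image of $Z$ is also nonempty and geometrically connected. Theorem \ref{thm-smooth}, with $x\notin B\cup\Sigma$, gives a section of $\cE$ on a neighborhood of $B$. This proves the theorem for perfect $L$.

\mni
\textbf{Step 4. Imperfect Fields.}
Now let $L$ be arbitrary, with perfect closure $L^\flat$. The field $L^\flat$ is PAC. The curve $C^\flat=(C_{L^\flat})_{\mathrm{red}}$ is geometrically integral, and it maps homeomorphically to $C$. By the perfect case, there is an affine open $U\subset C$ containing $B$ such that $\cE$ has a section over $(U_{L^\flat})_{\mathrm{red}}$. Since $\cE$ is smooth, this section lifts to $U_{L^\flat}$. It comes from a section $g$ over $U_{L'}$, for some finite, purely inseparable extension $L'/L$.

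Set $\Sigma=C\setminus U$, a set of good points. For $v\in\Sigma$, write $g=e_vc_v$ with $c_v\in G(K_v\otimes_L L')$. The ring $K_v\otimes_L L'$ is local, and $G_{K_v}$ is quasi-split. By Lemma \ref{lem-word}, there is a morphism $\mu_v:\AAA^{2m_v}_{K_v}\to G_{K_v}$ with
\[
c_v=\mu_v(a_v),\qquad a_v\in K_v^{2m_v}\otimes_L L'.
\]
Choose a finite dimensional $L$-subspace $V_v\subset K_v^{2m_v}$ with $a_v\in V_v\otimes_L L'$. The maps $\mu_v$ define a modification $\cF$ of $\cE$ along $\Sigma$ over the affine $L$-space $V=\prod_v V_v$. The pair $((a_v),g)$ is an $L'$-point of $\Sec(\cF)$. Since $\Spec L'$ is geometrically connected over $L$, Theorem \ref{thm-smooth} again gives a section of $\cE$ on a neighborhood of $B$. \qed

\section{Proof of Theorem \ref{thm-LG}}

\mni
Replace $L$ by its algebraic closure in $K$. Let $C$ be the regular projective model of $K/L$. It is geometrically irreducible, and its closed points are the places of $K/L$. Every $G$-torsor spreads out to a torsor under a semisimple group scheme over a dense open subset of $C$. It is then trivial over $K_v$ for all $v$ in that subset. So the map in the theorem is well defined.

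\mni
\textbf{Injectivity.}
Inner twists of $G$ are simply connected. So, by twisting, it suffices to show that a $G$-torsor $E$ with a point over every $K_v$ is trivial. Spread out $G$ and $E$ over a dense open $U\subset C$, with the group scheme semisimple. By Lemma \ref{lem-model}, the group scheme extends to an admissible $\cG$ over $C$. At each $v\notin U$, glue the torsor over $U$ to the trivial $\cG$-torsor over $\wh{\OO}_v$, using a point of $E(K_v)$. This extends $E$ to a $\cG$-torsor over $C$. By Theorem \ref{thm-Zar}, $E$ is trivial.

\mni
\textbf{Surjectivity. \'Etale Neighborhoods.}
Let $(\xi_v)$ be a finitely supported family of local classes. Choose a finite set $B$ containing its support such that $G$ extends to a semisimple group scheme $\cG$ over $U=C\setminus B$. For $v\in B$, let $K_v^h$ be the Henselization of $K$ at $v$.

We use the standard fact that the points of a smooth variety over a Henselian discretely valued field are dense in its points over the completion. Embed $G$ in $\mathbf{GL}_n$. Then $\xi_v$ is the fiber of $\mathbf{GL}_n\to\mathbf{GL}_n/G$ over a $K_v$-point. This morphism is smooth, so the orbits of $\mathbf{GL}_n(K_v)$ on $(\mathbf{GL}_n/G)(K_v)$ are open. By density, $\xi_v$ comes from a torsor $P_v$ over $K_v^h$.

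Let $L^\flat$ be the perfect closure of $L$. The ring $K_v^h\otimes_L L^\flat$ has nilpotent nilradical. Its reduced quotient is the Henselization of the function field of $(C_{L^\flat})_{\mathrm{red}}$ at the place over $v$. The residue field of that place is perfect and PAC. By the perfect case of Theorem \ref{thm-local}, together with density, $P_v$ is trivial over this reduced quotient. By smoothness, it is trivial over $K_v^h\otimes_L L^\flat$.

Spreading out, we obtain the following data:
\begin{enumerate}
\item[(i)] an affine curve $C'$, possibly disconnected, and an \'etale morphism $C'\to C$ that is an isomorphism over $B$;
\item[(ii)] a $\cG$-torsor $P$ over $U'=C'\times_C U$ whose class over $K_v$ is $\xi_v$, for every $v\in B$;
\item[(iii)] a trivialization of $P$ over $U'_{L'}$, for a finite, purely inseparable extension $L'/L$.
\end{enumerate}
By Lemma \ref{lem-model}, the group scheme $\Aut(P)$ extends to a smooth affine group scheme $\cG'$ over $C'$ with connected fibers.

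\mni
\textbf{Surjectivity. Sections of a Gerbe.}
For a $C$-scheme $T$, let $\mathcal{X}(T)$ be the groupoid of triples $(Q,Q',\iota)$. Here $Q$ is a $\cG$-torsor on $T\times_C U$, $Q'$ is a $\cG'$-torsor on $T\times_C C'$, and $\iota$ is an isomorphism $Q'\times^{\cG'}P\cong Q$ over $T\times_C U'$.

The restriction of the stack $\mathcal{X}$ to $U$ is the classifying stack of $\cG$. Its pullback to $C'$ is the classifying stack of $\cG'$, because the complement of the diagonal in $C'\times_C C'$ is open and closed and lies over $U$. Thus $\mathcal{X}$ is a smooth gerbe over $C$ with affine diagonal.

Let $\mathcal{M}$ be the stack of sections, $\mathcal{M}(R)=\mathcal{X}(C_R)$. It is algebraic and locally of finite type over $L$, by \cite[Theorem 1.2]{HR}. It is smooth, because the obstructions to deforming a section lie in $H^2$ of a coherent sheaf on a curve. The trivial torsors, together with (iii), give an $L'$-point of $\mathcal{M}$. By \cite[Th\'eor\`eme 6.3]{LMB}, this point lifts to an affine scheme $M$ with a smooth morphism $M\to\mathcal{M}$. By Lemma \ref{lem-PAC}, $M$ has an $L$-point.

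Let $(Q,Q',\iota)$ be the corresponding object of $\mathcal{X}(C)$. The fibers of $\cG$ and $\cG'$ are smooth and connected, and all residue fields are PAC. So $Q$ is trivial over $\wh{\OO}_v$ for $v\notin B$, and $Q'$ is trivial over $\wh{\OO}_v$ for $v\in B$. Via $\iota$, the generic fiber of $Q$ has class $\xi_v$ at every place. \qed

\section{Purely Inseparable Descent away from $S(G)$}

\mni
This section concerns an arbitrary field $F$ of characteristic $p$. The results may be known to experts. In particular, the first lemma is a form of an observation of Serre, \cite{Serre}.

\begin{lem}\label{lem-torus}
Let $T$ be a maximal torus of an absolutely almost simple $F$-group $G$, not of type $G_2$. If $p\notin S(G)$, then $H^1(F,T)$ is killed by an integer prime to $p$.
\end{lem}

\begin{proof}
The order of the center of the simply connected cover is prime to $p$. So we may assume that $G$ is simply connected. Then the cocharacter lattice $\Lambda$ of $T$ is the coroot lattice.

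Let $O$ be a finite set of weights that is invariant under all automorphisms of the root system. The Galois equivariant maps
\[
\Lambda\to\mathbb{Z}^O\to\Lambda^\vee,\qquad y\mapsto(\lambda(y))_{\lambda\in O},\qquad (n_\lambda)\mapsto\textstyle\sum n_\lambda\lambda,
\]
define a homomorphism of tori that factors through a quasi-trivial torus. Its degree is the determinant $d$ of the form $\sum_{\lambda\in O}\lambda(y)\lambda(z)$ on $\Lambda$. If $d\neq 0$, then $d$ kills $H^1(F,T)$ by Hilbert's Theorem 90.

In the classical types other than $D_4$, take $O=\{\pm e_i\}$. The prime factors of $d$ divide $2(n+1)$ in type $A_n$, and $d$ is a power of $2$ in the other types. In types $D_4,F_4,E_6,E_7,E_8$, take $O$ to be the set of roots. The form is then $12,18,24,36,60$ times an integral form of determinant $4,4,3,2,1$, respectively. In every case $d$ is prime to $p$.
\end{proof}

\begin{prop}\label{prop-Frob}
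Let $G$ be an absolutely almost simple, simply connected $F$-group with $p\notin S(G)$. If a $G$-torsor $E$ has a point over a purely inseparable extension of $F$, then it has an $F$-point.
\end{prop}

\begin{proof}
Denote by a superscript $(p^r)$ the base change along the $r$-th power of the Frobenius of $F$. By hypothesis, $E^{(p^r)}$ has an $F$-point for all large $r$. So it suffices to prove that $(G,E)\cong(G^{(p^r)},E^{(p^r)})$ for infinitely many $r$.

In type $G_2$, the pair $(G,E)$ is given by two octonion algebras, and these are determined by their norm forms. Since $p$ is odd, $\langle a_1^p,\dots,a_8^p\rangle\cong\langle a_1,\dots,a_8\rangle$. This settles type $G_2$.

In the other types, let $G_0$ be the split form over $\mathbb{F}_p$, and set $H=G_0\rtimes\Aut(G_0)$. The pair $(G,E)$ is the same as an $H$-torsor over $F$. Let $T$ be a split maximal torus of $H$, with normalizer $N$. The quotient $N/T$ is a constant finite group. The twisted form of $H$ has a maximal torus, so our $H$-torsor is induced from an $N$-torsor $Q$.

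Let $T'$ be the twist of $T$ by $Q/T$. It is an extension of a maximal torus of an adjoint group by a maximal torus of a simply connected group, both of the same type as $G$. By Lemma \ref{lem-torus}, $H^1(F,T')$ is killed by an integer $d$ prime to $p$.

The relative Frobenius identifies the \'etale schemes $Q/T$ and $Q^{(p^r)}/T$. The isomorphisms of $N$-torsors $Q\to Q^{(p^r)}$ inducing this identification form a $T'$-torsor. Denote its class by $\delta_r$. Under the induced identification of $T'^{(p)}$ with $T'$, the relative Frobenius of $T'$ is the $p$-th power map. So Frobenius base change multiplies classes of $T'$-torsors by $p$. Composing isomorphisms gives
\[
\delta_r=(1+p+\dots+p^{r-1})\,\delta_1.
\]
This vanishes whenever $p^r\equiv 1$ modulo $d(p-1)$. For these $r$, we have $Q\cong Q^{(p^r)}$.
\end{proof}

\section{Proofs of Theorem \ref{thm-main}, Proposition \ref{prop-sharp} and Corollary \ref{cor-regular}}

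\mni
\textbf{Proof of Theorem \ref{thm-main}.}
The group and the torsor are defined over a finitely generated subextension of $K/L$. So we may assume that $K/L$ is a function field in one variable.

In case (i), the residue field $\kappa$ of each place is a finite extension of $L$. Its finite extensions are PAC, so they have trivial Brauer group. In characteristic $p$, also $[\kappa:\kappa^p]=[L:L^p]\leq p$. By Theorem \ref{thm-local}, every $H^1(K_v,G)$ is trivial. By Theorem \ref{thm-LG}, so is $H^1(K,G)$.

In case (ii), write $G$ as a product of Weil restrictions of absolutely almost simple groups. By Shapiro's lemma, we may assume that $G$ is absolutely almost simple. By case (i), every torsor becomes trivial over the compositum of $K$ with the perfect closure of $L$. This extension of $K$ is purely inseparable, so Proposition \ref{prop-Frob} applies. \qed

\mni
\textbf{Proof of Proposition \ref{prop-sharp}.}
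Let $v$ be a place of $K/L$, with uniformizer $t\in K$ and residue field $\kappa$. Since $[\kappa:\kappa^p]>p$, there are $v$-units $a,b\in K$ whose residues satisfy $\ol{a}\notin\kappa^p$ and $\ol{b}\notin\kappa^p(\ol{a})$. Let $D$ be the cyclic algebra with generators $y,z$ and relations
\[
y^p-y=t^{-1},\qquad z^p=a,\qquad zyz^{-1}=y+1.
\]
The extension $K_v(y)/K_v$ is totally ramified of degree $p$, so every unit that is a norm has residue in $\kappa^p$. Hence $a$ is not a norm, and $D_v=D\otimes_K K_v$ is a division algebra.

The ramification index of $D_v$ is at least $p$, because of $y$. Its residue algebra contains $\kappa(\ol{a}^{1/p})$, because of $z$. Since $D_v$ has dimension $p^2$, the residue algebra equals this field.

Suppose that $b=\Nrd(c)$. Then $c$ is a unit of $D_v$. Since $\ol{c}$ is purely inseparable over $\kappa$, all $p$ roots of the reduced characteristic polynomial of $c$ have residue $\ol{c}$. Thus $\ol{b}=\ol{c}^{\,p}\in\kappa^p(\ol{a})$, a contradiction. So $b$ has nontrivial class in $H^1(K,\mathbf{SL}_1(D))=K^\times/\Nrd(D^\times)$. \qed

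\mni
\textbf{Proof of Corollary \ref{cor-regular}.}
The field $k$ has a regular extension $L$ that is PAC, \cite[Proposition 13.4.6]{FJ}. Since $k$ is perfect, we may replace $L$ by its perfect closure. By Theorem \ref{thm-main}, the torsor is trivial over $L(C)$. Hence it is trivial over $L_0(C)$ for a finitely generated subextension $L_0/k$. This subextension is regular, so it is the function field of a smooth, geometrically connected $k$-variety $Y$. \qed

\end{document}
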